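\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sk}{\mathbf{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Dimension of random posets at the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as and Brightwell asked in 1997 what happens to the dimension of the random graph order $\P(n,p)$ when $np$ passes $1$. We prove that, for $p$ bounded away from $1$, with high probability this dimension is at most $3$ if and only if the underlying random graph is planar. We also prove that it is exactly $4$ for $p=c/n$ and all $c$ in an interval to the right of $1$. This gives the limit law of the dimension in the critical window and solves a problem of Gao and Kumar. The proof rests on two deterministic results. The first is a version of Schnyder's planarity criterion for posets of arbitrary height. The second is that a poset whose cover graph has pairwise vertex-disjoint cycles has dimension at most $3$, which answers two questions of Abram and Segovia.
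\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{realizer} of a finite poset $\P$ is a list of linear extensions whose intersection is $\P$. The \emph{dimension} $\dim(\P)$ is the least size of a realizer \cite{DM}. It is also the least $d$ such that $\P$ embeds in $\R^d$ with the componentwise order.

Two classical theorems relate dimension $3$ to graphs. Trotter and Moore proved that a poset whose cover graph is a tree has dimension at most $3$ \cite{TM}. Schnyder proved that a graph is planar if and only if its incidence poset has dimension at most $3$ \cite{Sch89}. Incidence posets have height $2$, and in larger height planarity gives no bound on the dimension \cite{Kel}.

Let $G(n,p)$ be the binomial random graph on $[n]=\{1,\dots,n\}$. Orient each edge towards its larger end and take the transitive closure. The result is the \emph{random graph order} $\P(n,p)$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. Our main result is that Schnyder's criterion holds for this poset.

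\begin{theorem}\label{thm:main}
There is a constant $\eps_0>0$ such that the following hold.
\begin{enumerate}[(i)]
\item If $p=p(n)$ is bounded away from $1$, then a.a.s.
\[
\dim(\P(n,p))\le 3\quad\Longleftrightarrow\quad G(n,p)\text{ is planar}.
\]
\item If $np\le 1+\eps_0$, then a.a.s. $\dim(\P(n,p))\le 4$.
\item If the edges on $[n]$ are added one by one in uniformly random order, then a.a.s. the first edge that makes the dimension larger than $3$ is the first edge that makes the graph nonplanar.
\end{enumerate}
\end{theorem}

For $np=1+\lambda n^{-1/3}$ with $\lambda$ fixed, the probability that $G(n,p)$ is planar has a limit $\varphi(\lambda)\in(0,1)$ \cite{LPW}, which was computed in \cite{NRR}. We thus obtain the exact dimension on both sides of the phase transition and inside it.

\begin{corollary}\label{cor:law}
For fixed $c$, a.a.s. the dimension of $\P(n,c/n)$ is $3$ if $0<c<1$, is $4$ if $1<c\le 1+\eps_0$, and is at least $4$ for every $c>1$. If $np=1+\lambda n^{-1/3}$, then
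\[
\Pr\big(\dim(\P(n,p))=3\big)\to\varphi(\lambda),\qquad
\Pr\big(\dim(\P(n,p))=4\big)\to1-\varphi(\lambda).
\]
In particular, $\P(n,1/n)$ has dimension $3$ with limiting probability $\varphi(0)\approx0.99780$.
\end{corollary}

We now recall the earlier results. Bollob\'as and Brightwell \cite{BB} predicted a transition at $p=1/n$ and asked about $p=c/n$ for $c>1$. For $c<1$ a.a.s. every component has at most one cycle, and they conjectured that such posets have dimension at most $3$. Abram and Segovia \cite{AS} proved this conjecture, so the case $c<1$ of Corollary~\ref{cor:law} is due to them. Gao and Kumar \cite{GK} proved the upper bound $O(c^4e^c)$, with an unspecified constant, and a lower bound exponential in $c$ for large $c$. They asked for the largest integer $I$ such that the dimension is a.a.s. at least $I$ for every $c>1$. They asked the same for the random bipartite posets of Erd\H{o}s, Kierstead and Trotter \cite{EKT}. The answer is $I=4$ in both models (Corollary~\ref{cor:law} and Proposition~\ref{prop:bip}).

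Theorem~\ref{thm:main} comes from two deterministic results. The first answers Questions 10.2 and 10.3 of \cite{AS}.

\begin{theorem}\label{thm:disjoint}
If the cycles of the cover graph of $\P$ are pairwise vertex-disjoint, then $\dim(\P)\le3$.
\end{theorem}

Edge-disjointness is not enough: Felsner, Trotter and Wiechert \cite{FTW} found a poset of dimension $4$ whose cover graph consists of $4$-cycles sharing one vertex.

For the second result, consider an acyclic digraph, for example a Hasse diagram. Its \emph{core} is obtained by repeatedly deleting vertices of degree at most $1$. A \emph{branch vertex} is a vertex of degree at least $3$ in the core. A \emph{thread} is a path of the core between two branch vertices, possibly equal, with no branch vertex inside. A \emph{turn} is an inner vertex of a thread that is a source or a sink of the core. The digraph is \emph{folded} if every branch vertex has degree $3$ in the core and every thread has at least $16$ turns. There is no condition on the directed paths between the turns, nor on the trees attached to the core.

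\begin{theorem}\label{thm:folded}
The transitive closure of a folded digraph has dimension at most $4$. It has dimension at most $3$ if and only if the digraph is planar.
\end{theorem}

We have not tried to optimize the number $16$, and our value of $\eps_0$ is very small.

Section~\ref{sec:basics} fixes the notation. In Section~\ref{sec:infl} we give a criterion for replacing the elements of a poset by chains with attached trees while keeping control of the dimension. We apply it to cycles in Section~\ref{sec:cycles} and obtain Theorem~\ref{thm:disjoint}. Section~\ref{sec:caps} contains the tools for dimension $4$. Theorem~\ref{thm:folded} is proved in Section~\ref{sec:folded}, and Theorem~\ref{thm:main} in Section~\ref{sec:random}.

\section{Basics}\label{sec:basics}

All posets are finite, and subposets are induced. We write linear extensions as words, from the smallest letter to the largest, and $\prod$ denotes concatenation. The unit vectors of $\R^d$ are $e_1,\dots,e_d$, and $\vee$ is the componentwise maximum. An \emph{embedding} of $\P$ is a map $f:\P\to\R^d$ such that $x\le y$ if and only if $f(x)\le f(y)$. For $d\ge2$, a poset has dimension at most $d$ as soon as all its components do.

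A \emph{digraph} is always an orientation of a simple graph without directed cycles. Degrees, paths, cycles, components and planarity refer to the underlying graph. The poset given by the transitive closure of $D$ is denoted by $\P(D)$. A path between two vertices of the core stays in the core, so the core of $D$ generates a subposet of $\P(D)$.

The \emph{cycle rank} of a connected multigraph with $V$ vertices and $E$ edges is $E-V+1$. A \emph{bicycle} is a connected graph with cycle rank $2$ and no vertex of degree $1$. Every connected graph of cycle rank at least $2$ contains a bicycle.

The \emph{incidence poset} of a graph consists of its vertices and edges, ordered by inclusion. We use Schnyder's theorem in the following form, where $f$ is given by the numbers of faces in the three regions of a vertex.

\begin{theorem}[\cite{Sch89,Sch90}]\label{thm:schnyder}
A graph whose incidence poset has dimension at most $3$ is planar. Conversely, for every plane triangulation there is a map $f$ from its vertices to $\R^3$ with the following properties.
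\begin{enumerate}[(i)]
\item Setting $f(uv)=f(u)\vee f(v)$ for each edge $uv$ gives an embedding of the incidence poset.
\item Every inner vertex $v$ has neighbours $v_1,v_2,v_3$ such that $f(v_i)_i>f(v)_i$ and $f(v_i)_j<f(v)_j$ for $j\ne i$.
\end{enumerate}
\end{theorem}

\section{Inflations}\label{sec:infl}

The next definition abstracts the shape of the realizers of trees found in \cite[Section 6]{AS}. The roles of $A$ and $B$ are also similar to those of the two additional linear extensions used for cut vertices in \cite{TWW}.

\begin{definition}
Let $s\le t$ be elements of a poset $\Q$. The triple $(\Q,s,t)$ is \emph{good} if $\Q$ has a realizer
\[
A=A^-A^+,\qquad B=B^-B^+,\qquad C,
\]
where the letters of $A^+$ are the elements $\ge s$ and the letters of $B^-$ are the elements $\le t$. We say that $\Q$ is \emph{good at $r$} if $(\Q,r,r)$ is good.
\end{definition}

Being good at $r$ is preserved by duality and by passing to a subposet containing $r$.

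\begin{lemma}\label{lem:join}
Let $(\Q_1,s_1,t_1)$ and $(\Q_2,s_2,t_2)$ be good, and let $\Q$ be generated by the disjoint union of $\Q_1$ and $\Q_2$ and the relation $t_1<s_2$. Then $(\Q,s_1,t_1)$, $(\Q,s_1,t_2)$ and $(\Q,s_2,t_2)$ are good.
\end{lemma}

\begin{proof}
Consider the words
\[
A_2^-\,A_1\,A_2^+,\qquad B_1^-\,B_2\,B_1^+,\qquad C_1\,C_2.
\]
They restrict to realizers of $\Q_1$ and $\Q_2$. Let $x\in\Q_1$ and $y\in\Q_2$. Then $x$ precedes $y$ in the third word, and it precedes $y$ in all three exactly when $y\ge s_2$ and $x\le t_1$. So the words realize $\Q$. The suffixes $A_1^+A_2^+$ and $A_2^+$ list the elements $\ge s_1$ and $\ge s_2$. The prefixes $B_1^-$ and $B_1^-B_2^-$ list the elements $\le t_1$ and $\le t_2$.
\end{proof}

By induction, the poset of an oriented tree is good at each of its elements. Similarly, attach to each element $u_i$ of a chain $u_1<\dots<u_k$ a poset that is good at $u_i$. The resulting poset $\Q$ gives a good triple $(\Q,u_1,u_k)$. We will treat such a chain as a single element.

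\begin{definition}
Let a good triple $(\Q_v,s_v,t_v)$ be given for each $v\in\P$. The corresponding \emph{inflation} of $\P$ is the disjoint union of the posets $\Q_v$, with the additional relations $x<y$ whenever $v<w$ in $\P$, $x\le t_v$ in $\Q_v$, and $y\ge s_w$ in $\Q_w$.
\end{definition}

\begin{definition}\label{def:model}
Let $d\ge3$ and let $m:\P\to\R^d$ satisfy $m(v)\le m(w)$ whenever $v\le w$. Suppose that some elements $v$ are \emph{labelled} by two distinct coordinates $\alpha(v),\beta(v)\in[d]$. Define $\lo(v),\hi(v)\in\R^d$ by
\[
\lo(v)_k=\begin{cases}\min_{u\le v}m(u)_k&\text{if }k=\alpha(v),\\ m(v)_k&\text{otherwise,}\end{cases}
\qquad
\hi(v)_k=\begin{cases}\max_{u\ge v}m(u)_k&\text{if }k=\beta(v),\\ m(v)_k&\text{otherwise.}\end{cases}
\]
For unlabelled $v$ this means $\lo(v)=\hi(v)=m(v)$. We say that $v$ \emph{beats} $w$ in coordinate $k$ if $\lo(v)_k>\hi(w)_k$. These data form a \emph{model} of $\P$ in $\R^d$ if $v$ beats $w$ in some coordinate for every ordered pair $(v,w)$ of incomparable elements. The model is \emph{full} if all elements are labelled.
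\end{definition}

\begin{proposition}\label{prop:infl}
Suppose that $\P$ has a model in $\R^d$. Let $\P^*$ be an inflation of $\P$ in which $\Q_v=\{v\}$ for every unlabelled $v$. Then $\dim(\P^*)\le d$.

If $d=3$, then $\P^*$ is moreover good at an unlabelled element $r$ whenever there are coordinates $k\ne l$ such that
\begin{enumerate}[(i)]
\item $\alpha(v)=k$ for all $v>r$, and $r$ beats every $v\not\ge r$ in coordinate $k$;
\item $\beta(v)=l$ for all $v<r$, and every $v\not\le r$ beats $r$ in coordinate $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=|\P|$. Break the ties in each coordinate of $m$ according to a fixed linear extension of $\P$. Beating is a conjunction of strict inequalities between values of $m$, so it is preserved. We may thus assume that each coordinate of $m$ is a bijection onto $[N]$. For labelled $v$, put
\[
a(v)=\lo(v)_{\alpha(v)}-\frac{m(v)_{\alpha(v)}}{3N},\qquad
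b(v)=\hi(v)_{\beta(v)}+\frac{N+1-m(v)_{\beta(v)}}{3N}.
\]
For $k\in[d]$, we obtain a word $L_k$ by placing the following words on the real line, for all $v$, and reading them from left to right:
\begin{itemize}
\item $A_v^-$ at $a(v)$ and $A_v^+$ at $m(v)_k$, if $k=\alpha(v)$;
\item $B_v^-$ at $m(v)_k$ and $B_v^+$ at $b(v)$, if $k=\beta(v)$;
\item $C_v$ at $m(v)_k$ otherwise.
\end{itemize}
All these positions are distinct, and $L_1,\dots,L_d$ restrict to a realizer of each $\Q_v$. If $v$ beats $w$ in coordinate $k$, then all of $\Q_v$ comes after all of $\Q_w$ in $L_k$. This settles the case where $v$ and $w$ are incomparable.

Now let $v<w$, $x\in\Q_v$ and $y\in\Q_w$. Then $x$ precedes $y$ in every $L_k$ with $k\notin\{\beta(v),\alpha(w)\}$, and such a $k$ exists. If $x\le t_v$ and $y\ge s_w$, then $x$ precedes $y$ in every word. If $y\not\ge s_w$, take $k=\alpha(w)$. Since $\lo(w)_k\le\lo(v)_k$ and $m(w)_k>m(v)_k$, the position $a(w)$ is smaller than all positions used by $\Q_v$. So $y$ precedes $x$ in $L_k$. Dually, if $x\not\le t_v$, then $y$ precedes $x$ in $L_{\beta(v)}$. Hence $L_1,\dots,L_d$ realize $\P^*$.

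Under condition (i), the letters after $r$ in $L_k$ are those of the words $A_v^+$ with $v>r$. These are exactly the elements above $r$ in $\P^*$. Condition (ii) gives the dual statement for $L_l$.
\end{proof}

\section{Posets with disjoint cycles}\label{sec:cycles}

For $n\ge1$, let $\W$ be the poset whose Hasse diagram is the path
\[
y_1<z_1>w_1>x_2<y_2<z_2>w_2>\dots>x_n<y_n<z_n>w_n.
\]
We close it into a cycle in two ways. The poset $\W'$ has one more element $r$, with $r<y_1$ and $r<w_n$. The poset $\W''$ has three more elements $x_1,a,r$, with $x_1<a<r<y_1$ and $x_1<w_n$.

\begin{proposition}\label{prop:cycle}
Every inflation of $\W'$ or $\W''$ with $\Q_r=\{r\}$ is good at $r$.
\end{proposition}

\begin{proof}
Let $T$ be a linear extension of the set of all $y_i,z_i,w_i$ other than $y_1,z_1,w_n,z_n$. Put
\[
M_1=\prod_{i=1}^{n}(y_i\,x_{i+1}\,w_i\,z_i),\qquad
M_2=\prod_{i=n}^{1}(w_i\,x_i\,y_i\,z_i),\qquad
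M_3=x_2\cdots x_n\,T,
\]
where the letters $x_1$ and $x_{n+1}$ are omitted. The coordinates of $m$ are the positions in the following linear extensions:
\[
\begin{array}{llll}
\W':\quad & r\,M_1,\quad & r\,M_2,\quad & M_3\;r\,y_1\,w_n\,[z_n]\,z_1;\\[2pt]
\W'':\quad & x_1\,a\,r\,M_1,\quad & x_1\,a\,r\,M_2,\quad & M_3\;x_1\,w_n\,[z_n]\,a\,r\,y_1\,z_1.
\end{array}
\]
The letter in brackets is omitted if $n=1$. On $\W$ we set $\alpha=3$ everywhere, $\beta(y_i)=2$, and $\beta=1$ elsewhere. For $x_1$ and $a$ we set $\alpha=1$ and $\beta=2$. The element $r$ is unlabelled.

We first treat the incomparable pairs in $\W$. The elements with index $i$ form the $i$-th factor of $M_2$, and $\hi(y_i)_2=m(z_i)_2$. So in coordinate $2$ each element beats all elements of smaller index, and $w_i$ beats $x_i$ and $y_i$. The only incomparable pairs with equal indices are $\{x_i,w_i\}$ and $\{y_i,w_i\}$. We have thus obtained one direction for every incomparable pair.

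For the other direction, note that $\hi(u)_1\le m(z_i)_1$ for every $u$ of index $i$, and that $\hi(y_i)_1=m(y_i)_1$. So in coordinate $1$ every element of index larger than $i$, except $x_{i+1}$, beats all elements of index $i$. Also $x_{i+1}$ and $w_i$ beat $y_i$ in this coordinate. It remains to see that $x_{i+1}$ (for $i<n$) and $w_i$ beat $x_i$. They do so in coordinate $3$.

Finally, let $u\in\{x_1,a,r\}$ be incomparable to $v\in\W$. Then $v$ beats $u$ in coordinate $1$, and $u$ beats $v$ in coordinate $3$. So we have a model in both cases. Conditions (i) and (ii) of Proposition~\ref{prop:infl} hold with $k=3$ and $l=2$: the elements $\ge r$ form a suffix of the third word, the elements $\le r$ form a prefix of the second, and no element has $\beta=3$ or $\alpha=2$.
\end{proof}

The next statement implies Theorem~\ref{thm:disjoint}.

\begin{corollary}\label{cor:disjoint}
Let $D$ be a connected digraph whose cycles are pairwise vertex-disjoint. Then $\P(D)$ is good at every vertex $r$.
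\end{corollary}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial. If $r$ is incident with a bridge, apply the induction hypothesis to the two sides of the bridge, at its two ends, and then apply Lemma~\ref{lem:join}.

Otherwise $r$ has degree $2$ and lies on a cycle $Z$. No other cycle meets $Z$, so deleting the edges of $Z$ leaves one component for each vertex $u$ of $Z$. By induction its poset is good at $u$. Cut $Z$ at $r$ and at its sources and sinks. This gives directed paths. Subdividing an edge produces a poset that contains the old one, so we may assume that each of these paths has an inner vertex. By Lemma~\ref{lem:join}, the inner vertices of each path, together with their components, form a good triple.

So $\P(D)$ is an inflation with $\Q_r=\{r\}$. It is an inflation of $\W'$ if $r$ is a source, of the dual of $\W'$ if $r$ is a sink, and of $\W''$ otherwise. We conclude by Proposition~\ref{prop:cycle} and duality.
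\end{proof}

\section{Alternating paths and caps}\label{sec:caps}

We first show that one more coordinate is enough to add any number of alternating paths.

\begin{lemma}\label{lem:paths}
Let $t_1,\dots,t_{2h}$ be distinct sources of a digraph $D_0$, grouped into $h$ pairs. Let $D$ be obtained by joining each pair $\{t_j,t_k\}$ by a path
\[
t_j\to y_j\leftarrow u_j\to z\leftarrow u_k\to y_k\leftarrow t_k
\]
with five new vertices. Let $f$ be an embedding of $\P(D_0)$ in $\R^3$ such that the numbers $f(t_k)_1$ are distinct. Then $x\mapsto(f(x),0)$ extends to an embedding of $\P(D)$ in $\R^4$. In particular, $\dim(\P(D_0))\le3$ implies $\dim(\P(D))\le4$.
\end{lemma}

\begin{proof}
After a translation and a renumbering, all coordinates of $f$ are positive and $f(t_1)_1>\dots>f(t_{2h})_1$. If $t_k$ belongs to the $i$-th pair, map
\[
y_k\mapsto(f(t_k),\,k),\qquad u_k\mapsto(f(t_k)_1,\,-i,\,i-h-1,\,k).
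\]
Map each $z$ to the componentwise maximum of its two neighbours. All relations of $\P(D)$ hold, and we check that there are no others.

By coordinate $4$, no new element is below an old one. By coordinate $2$, no old element and no $y_k$ is below a $u_j$ or a $z$. The only old element below $y_k$ is $t_k$, since $t_k$ is minimal. For $j\ne k$, coordinates $1$ and $4$ show that $y_j,u_j$ are incomparable to $y_k,u_k$. It follows that no $z$ is below a $y_k$ or a $u_k$. Finally, coordinates $2$ and $3$ show that elements of type $u$ or $z$ on different paths are incomparable.
\end{proof}

A \emph{cap} of a digraph $D$ is a sink of degree $2$ whose two neighbours are sources. For a set $Y$ of caps, let $D/Y$ be the multigraph whose vertices are the components of $D-Y$, with one edge for each cap in $Y$, joining the components of its neighbours.

\begin{lemma}\label{lem:caps}
If $\dim(\P(D))\le3$, then $D/Y$ is planar for every set $Y$ of caps.
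\end{lemma}

\begin{proof}
We use the standard Delaunay graph argument. Let $f$ be the embedding given by the positions in a realizer of size $3$. Let $H$ be the graph on the sources of $D$ in which $a$ and $b$ are adjacent if no third source $c$ satisfies $f(c)\le f(a)\vee f(b)$. Setting $f(ab)=f(a)\vee f(b)$ embeds the incidence poset of $H$ in $\R^3$. So $H$ is planar by Theorem~\ref{thm:schnyder}.

We claim that any two sources $a,b$ are joined in $H$ by a walk whose vertices all lie below $f(a)\vee f(b)$. We use induction on the number of sources below this point. If $a$ and $b$ are not adjacent, there is a third source $c$ below it. In a coordinate where $b$ exceeds $a$, it also exceeds $c$. So $f(b)\not\le f(a)\vee f(c)$, and symmetrically $f(a)\not\le f(c)\vee f(b)$. The induction hypothesis applies to $a,c$ and to $c,b$, which proves the claim.

Hence, for each vertex $x$, the nonempty set of sources $\le x$ induces a connected subgraph of $H$. If $x\notin Y$, this set lies in the component of $x$ in $D-Y$, because caps are sinks. For adjacent vertices these sets are nested. So the sources in each component of $D-Y$ induce a connected subgraph of $H$. The two neighbours of a cap are adjacent in $H$. Therefore $D/Y$ is a minor of $H$, up to loops and parallel edges.
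\end{proof}

\begin{corollary}\label{cor:caps}
Let $K$ be a connected digraph with $E$ edges and cycle rank $k\ge2$. If $\dim(\P(K))\le3$, then some bicycle in $K$ contains at most $10E/k$ caps of $K$.
\end{corollary}

\begin{proof}
Let $Y$ be the set of all caps. Contract a spanning tree of each component of $K-Y$, and replace each cap by an edge. The resulting multigraph $J$ is $K/Y$ with some loops added, so it is planar. It has cycle rank $k$ and $E'$ edges, where $k\le E'\le E$. It suffices to find a connected subgraph of $J$ with cycle rank at least $2$ and at most $10E'/k$ edges. Indeed, undoing the contractions gives a connected subgraph of $K$ with the same cycle rank and at most that many caps.

If $k\le10$, take $J$ itself. Otherwise draw $J$ in the plane. It has $k+1$ faces of total length $2E'$, so at least $k/2$ faces have length at most $4E'/k$. The boundary of each face contains a cycle, and each cycle arises in this way from at most two faces. We obtain at least $k/4$ distinct cycles of length at most $4E'/k$. Extend each of them to a connected subgraph with exactly $\lfloor4E'/k\rfloor+1\le5E'/k$ edges. The sizes of these subgraphs add up to more than $E'$, so two of them share an edge. Their union is as required.
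\end{proof}

\section{Folded digraphs}\label{sec:folded}

We reduce a folded digraph to a poset of height $2$, embed this poset using Theorem~\ref{thm:schnyder}, and turn the embedding into a full model.

\subsection{Skeletons}

A \emph{skeleton} is a poset of height $2$ whose cover graph is obtained from a cubic multigraph by inserting at least $10$ vertices in each edge. Its elements of degree $3$ are its \emph{centres}.

Let $\Gamma$ be the poset on six elements generated by
\[
x<v,\qquad x<a<z,\qquad x'<b<z.
\]
Its \emph{ports} are $t_1=t_2=v$ and $t_3=x'$. An \emph{expansion} $\widehat\Sk$ of a skeleton $\Sk$ is obtained from its Hasse diagram in two steps. First, subdivide each cover $q<w$ by a new element $y(q,w)$. Then replace each minimal centre by a copy of $\Gamma$ and each maximal centre by a copy of the dual of $\Gamma$, attaching the three edges at the centre to $t_1,t_2,t_3$ in some order.

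\begin{lemma}\label{lem:skeleton}
Let $D$ be a connected folded digraph with a branch vertex. Then $\P(D)$ is a subposet of an inflation of an expansion of a skeleton $\Sk$. Moreover, the cover graph of $\Sk$ and the core of $D$ are subdivisions of the same cubic multigraph.
\end{lemma}

\begin{proof}
We work in the core. Let $c$ be a branch vertex with at least two outgoing edges. Choose two of them, and follow the thread that starts with the third edge.
\begin{itemize}
\item If this edge enters $c$, let $x,z,x'$ be the first three turns. The directed path from $x$ to $c$, without $x$, will play the role of $v$.
\item If this edge leaves $c$, let $x=c$ and let $z,x'$ be the first two turns. Add a vertex $v$ and an edge $c\to v$, and let the two chosen edges start from $v$.
\end{itemize}
In both cases, contracting the path from $v$ to $x'$, including all of $v$, gives a source of degree $3$. We treat the other branch vertices dually. Each thread loses at most six turns. The contracted vertices and the remaining turns therefore form a skeleton $\Sk$.

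Return to the uncontracted digraph. By subdividing edges, we may assume that the directed paths corresponding to the covers of $\Sk$, and those between $x,x'$ and $z$, all have inner vertices. These inner vertices play the roles of $y(q,w)$, $a$ and $b$. Now each element of an expansion $\widehat\Sk$ corresponds to a vertex or a directed path, with attached trees. This is a good triple by Lemma~\ref{lem:join}. So the poset of the modified digraph is an inflation of $\widehat\Sk$, and it contains $\P(D)$.
\end{proof}

An embedding $f$ of a skeleton is \emph{normal} if, for each centre $c$ with neighbours $c_1,c_2,c_3$, the vectors $f(c_i)-f(c)$ are parallel to three distinct coordinate axes.

\begin{proposition}\label{prop:normal}
Every skeleton has a normal embedding in $\R^4$. Every skeleton with a planar cover graph has a normal embedding in $\R^3$.
\end{proposition}

\begin{proof}
Suppose first that the cover graph of $\Sk$ is planar. Contract each maximal centre and its three lower covers into one minimal element. This gives the incidence poset of a planar graph $H$, which is a cubic multigraph with at least four vertices inserted in each edge.

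Draw $H$ in the plane. Join the three neighbours of each vertex $c$ of degree $3$ so that the three faces at $c$ become triangles. Surround the drawing by a new triangle, and complete it to a triangulation. Each such $c$ is now an inner vertex and still has degree $3$. Theorem~\ref{thm:schnyder} gives an embedding $f$ of the incidence poset of $H$. The three edges $w_1,w_2,w_3$ at $c$ are mapped to $f(c)+a_ie_i$ with $a_i>0$, and the other end of $w_i$ is strictly smaller than $c$ in both coordinates different from $i$.

If $c$ comes from a maximal centre, we undo the contraction. Let $q_i$ be the common lower cover of this centre and $w_i$. Keep the centre at $f(c)$, and map
\[
q_i\mapsto f(c)-\eta e_{i+1},\qquad w_i\mapsto f(c)+a_ie_i-\eta e_{i+1},
\]
with indices modulo $3$ and $\eta>0$ small. Then $w_i$ is above $q_i$ and remains above its other lower cover. By coordinate $i+1$, it is above neither the centre nor $q_j$ for $j\ne i$. The $q_i$ are pairwise incomparable. All the other incomparabilities are given by strict inequalities, so they persist. We obtain a normal embedding of $\Sk$ in $\R^3$.

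Now let $\Sk$ be arbitrary. In each subdivided edge, choose seven consecutive inner vertices, none adjacent to a centre, of which the first and last are minimal. Delete the five middle ones. What remains is a poset $\Sk_0$ whose cover graph is a disjoint union of subdivisions of $K_{1,3}$.

Joining the corresponding leaves of two copies of $\Sk_0$ by long alternating paths gives a skeleton with a planar cover graph. So $\Sk_0$ has an embedding in $\R^3$ that is normal at each centre. Its leaves are minimal and not adjacent to centres, so we can decrease their first coordinates slightly to make them distinct. Lemma~\ref{lem:paths} then gives a normal embedding of $\Sk$ in $\R^4$.
\end{proof}

\subsection{From embeddings to models}

\begin{lemma}\label{lem:gamma}
The poset $\Gamma$ has a full model $\mu$ in $\R^3$ such that, for $i\in[3]$ and $g\in\Gamma$:
\begin{enumerate}[(i)]
\item if $g\le t_i$, then $\beta(g)\ne i$;
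\item if $g\not\le t_i$, then $\lo(g)_k>\mu(t_i)_k$ for some $k\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the following values.
\[
\begin{array}{c|cccccc}
 & x & v & a & z & b & x'\\ \hline
\mu & (3,1,1)&(6,2,2)&(4,3,4)&(5,6,6)&(2,5,5)&(1,4,3)\\
\alpha,\beta & 1,3&2,3&1,3&2,3&2,3&1,2\\
\lo & (3,1,1)&(6,1,2)&(3,3,4)&(5,1,6)&(2,4,5)&(1,4,3)\\
\hi & (3,1,6)&(6,2,2)&(4,3,6)&(5,6,6)&(2,5,6)&(1,6,3)
\end{array}
\]
The elements $x,v,a$ beat $b,x'$ in coordinate $1$ and are beaten by them in coordinate $2$. The element $v$ beats $a,z$ in coordinate $1$ and is beaten by them in coordinate $3$. There are no other incomparable pairs. Property (i) is visible in the table. In (ii), take $k=3$ for $i=1,2$ and $k=1$ for $i=3$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $d\ge3$. If a skeleton $\Sk$ has a normal embedding in $\R^d$, then every expansion $\widehat\Sk$ has a full model in $\R^d$.
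\end{proposition}

\begin{proof}
Let $f$ be a normal embedding. Move each maximal element down to the componentwise maximum of its lower covers. This is still a normal embedding. For each cover $q<w$, choose a coordinate $j=j(q,w)$ with $f(q)_j<f(w)_j$. Then
\begin{equation}\label{eq:j}
f(q')_{j(q,w)}=f(w)_{j(q,w)}\qquad\text{for every lower cover }q'\ne q\text{ of }w.
\end{equation}
If $w$ is a centre, this follows from normality. Otherwise it holds because $f(w)=f(q)\vee f(q')$.

\smallskip
\emph{Step 1: labels on $\Sk$.}
Let $w$ be maximal and not a centre. For each of its two lower covers $q$, choose a coordinate $\kappa(w,q)$ in which $w$ strictly exceeds all the other upper covers of $q$. If $q$ is a centre, we take the axis of $f(w)-f(q)$. Otherwise $q$ has only one other upper cover, which is incomparable to $w$, so a choice exists. As $d\ge3$, we can choose $\alpha(w)$ different from both of these coordinates. Let $\beta(w)\ne\alpha(w)$ be arbitrary. Label the minimal elements that are not centres dually, and leave the centres unlabelled.

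We claim that $f$ with these labels is a model of $\Sk$. Write $\lo_0$ and $\hi_0$ for its vectors. Let $s,t$ be incomparable; we must show that $\lo_0(s)\not\le\hi_0(t)$.
\begin{itemize}
\item If $s$ is minimal and $t$ is maximal, this says that $f(s)\not\le f(t)$.
\item Let both be maximal, so that $\hi_0(t)=f(t)$. The claim is clear if $s$ is a centre. Otherwise $\lo_0(s)\ge f(q)$ for some lower cover $q$ of $s$. If $q\not<t$, we are done. If $q<t$, then $s$ beats $t$ in coordinate $\kappa(s,q)$.
\item The case where both are minimal is dual.
\item Let $s$ be maximal and $t$ minimal. Then $\hi_0(t)\le f(w)$ for some upper cover $w$ of $t$. Since $w\ne s$, the second case applies to $s$ and $w$.
\end{itemize}

\smallskip
\emph{Step 2: the model of $\widehat\Sk$.}
Let $\delta>0$ be small. We first place each $s\in\Sk$ that is not a centre at $f(s)$, the whole copy replacing a centre $c$ at $f(c)$, and
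\[
y(q,w)\quad\text{at}\quad f(w)-\delta e_{j(q,w)}.
\]
The elements of $\Sk$ keep their labels. For $y=y(q,w)$, let $\alpha(y)=j(q',w)$, where $q'\ne q$ is a lower cover of $w$. By \eqref{eq:j}, the points $f(q)$ and $f(w)$ agree in coordinate $\alpha(y)$, and so $\alpha(y)\ne j(q,w)$. Choose $\beta(y)\notin\{\alpha(y),j(q,w)\}$.

Next we perturb this placement at each centre $c$. Suppose that $c$ is minimal, and let $w_i$ be its upper cover attached at $t_i$. Identify coordinate $i$ of Lemma~\ref{lem:gamma} with the axis of $f(w_i)-f(c)$, and give the copy of $\Gamma$ the labels of that lemma. Add $\delta^2\mu(g)$ to the position of each $g$ in the copy. Add $\delta^2\mu(t_i)$ to the positions of $y(c,w_i)$ and $w_i$; we call these two elements the \emph{$i$-th arm} of $c$. At a maximal centre $c$ with lower covers $q_i$ we proceed dually: we exchange $\alpha$ and $\beta$ in Lemma~\ref{lem:gamma}, we subtract instead of adding, and the $i$-th arm is $\{y(q_i,c),q_i\}$.

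Different centres perturb disjoint sets of elements. Both the placement and the perturbations preserve the order, so the resulting map $m$ does too. By the choice of the labels of $y=y(q,w)$,
\begin{equation}\label{eq:y}
\lo(y)\text{ and }\hi(y)\text{ both equal }f(w)-\delta e_{j(q,w)}+O(\delta^2).
\end{equation}
The two elements of the $i$-th arm agree with $t_i$ in every coordinate other than $i$. So by Lemma~\ref{lem:gamma}(i), the arms do not affect $\lo(g)$ and $\hi(g)$ for $g$ in the copy. These vectors are those of $\Gamma$ or of its dual, scaled by $\delta^2$ and translated by $f(c)$.

Define $\pi:\widehat\Sk\to\Sk$ by sending each copy to its centre, $y(q,w)$ to $w$, and the other elements to themselves. For all $u\in\widehat\Sk$ we obtain, in each coordinate,
\begin{equation}\label{eq:approx}
\lo(u)\ge\lo_0(\pi(u))-O(\delta),\qquad \hi(u)\le\hi_0(\pi(u))+O(\delta).
\end{equation}

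\smallskip
\emph{Step 3: the incomparable pairs.}
If $\pi(u)$ and $\pi(u')$ are incomparable, then $u$ and $u'$ beat each other by Step 1 and \eqref{eq:approx}. Any other incomparable pair is of one of the following four types.
\begin{enumerate}[(a)]
\item \emph{Two elements of the same copy.} They beat each other by Lemma~\ref{lem:gamma}.

\item \emph{An element $g$ of the copy at $c$ and an element $u$ of the $i$-th arm of $c$.} Let $c$ be minimal. Then $g\not\le t_i$, and $\hi(u)_k=m(t_i)_k$ for $k\ne i$. So $g$ beats $u$ by Lemma~\ref{lem:gamma}(ii). Conversely, $u$ beats $g$ in coordinate $i$. This follows from \eqref{eq:y} if $u=y(c,w_i)$, and from $\alpha(w_i)\ne\kappa(w_i,c)=i$ if $u=w_i$. The argument for maximal $c$ is dual. In that case $g$ beats $y(q_i,c)$ in coordinate $i=j(q_i,c)$ with margin $\delta-O(\delta^2)$.

\item \emph{The elements $y(q,w)$ and $y(q',w)$, with $q\ne q'$.} We have $j(q,w)\ne j(q',w)$ by \eqref{eq:j}. By \eqref{eq:y}, the first element beats the second in coordinate $j(q',w)$, and the second beats the first in coordinate $j(q,w)$.

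\item \emph{The element $y=y(q,w)$ and an element $u$ with $\pi(u)=q'$, where $q'\ne q$ is a lower cover of $w$.} We have $\lo(u)=f(q')+O(\delta^2)$. So $u$ beats $y$ in coordinate $j(q,w)$, by \eqref{eq:j} and \eqref{eq:y}. By Step 1 there is a coordinate $k$ with $f(w)_k\ge f(q)_k>\hi_0(q')_k$. By \eqref{eq:y} and \eqref{eq:approx}, $y$ beats $u$ in this coordinate.
\end{enumerate}
Thus we have a full model for all sufficiently small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folded}]
We may assume that the digraph $D$ is connected. If it has no branch vertex, then it has at most one cycle. It is then planar, and Corollary~\ref{cor:disjoint} applies.

Otherwise let $\Sk$ and $\widehat\Sk$ be given by Lemma~\ref{lem:skeleton}. By Propositions~\ref{prop:normal} and~\ref{prop:model}, $\widehat\Sk$ has a full model in $\R^4$, and in $\R^3$ if $D$ is planar. Proposition~\ref{prop:infl} gives both upper bounds.

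Conversely, suppose that $\dim(\P(D))\le3$. In the core, suppress every inner vertex of a thread that is not a turn. The resulting digraph $D'$ generates a subposet of $\P(D)$, and each of its threads contains a cap. Let $Y$ consist of one cap from each thread. By Lemma~\ref{lem:caps}, $D'/Y$ is planar. The core of $D$ is a subdivision of $D'/Y$, so $D$ is planar.
\end{proof}

\section{Random posets}\label{sec:random}

Let $D(n,p)$ be the orientation of $G(n,p)$ that generates $\P(n,p)$. Put $p_\lambda=(1+\lambda n^{-1/3})/n$. We use the following known facts.
\begin{enumerate}[(F1)]
\item For fixed $\lambda$, the core of $G(n,p_\lambda)$ has a.a.s. maximum degree at most $3$. Its number of threads, and its number of vertices divided by $n^{1/3}$, are bounded in probability \cite{LPW}; see also \cite[Section 1]{NRR}.
\item The probability that $G(n,p_\lambda)$ is planar tends to $\varphi(\lambda)$, and $\varphi(\lambda)\to0$ as $\lambda\to\infty$ \cite{LPW,NRR}.
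\item Let $np=1+\eps$ with $\eps\le1$ and $\eps^3n\to\infty$. Then a.a.s. the core of the largest component of $G(n,p)$ has $O(\eps^2n)$ edges and cycle rank $\Omega(\eps^3n)$ \cite{Luc,PW}.
\end{enumerate}

\subsection{The critical window}

\begin{proposition}\label{prop:window}
For fixed $\lambda$, a.a.s. every subdigraph of $D(n,p_\lambda)$ is folded.
\end{proposition}

\begin{proof}
Each thread of a subdigraph is a union of threads of the whole digraph. So a subdigraph of a folded digraph is folded, and it suffices to consider $D(n,p_\lambda)$ itself.

By (F1), with probability arbitrarily close to $1$ when $R$ is large, the union of the threads is a subdivision of a cubic multigraph with $2r$ vertices and $3r$ edges, where $r\le R$, and it has $N\le Rn^{1/3}$ vertices. Fix $R$ and such a multigraph with $r\ge1$. For given lengths of the threads, the expected number of copies of the subdivision is at most
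\[
n^Np_\lambda^{N+r}=O(n^{-r}).
\]
There are $O(n^{(3r-1)/3+1/6})=o(n^r)$ choices of lengths in which some thread has length at most $n^{1/6}$. So a.a.s. all threads are longer than $n^{1/6}$.

Given the isomorphism type of the graph, its labelling is uniformly random. Split the inner vertices of a thread into disjoint triples of consecutive vertices, discarding at most two. The middle vertex of each triple is a turn with probability $2/3$, independently. The number of threads is bounded in probability, so a.a.s. each of them has at least $16$ turns.
\end{proof}

\subsection{The supercritical phase}

We treat the bipartite model at the same time. The digraph $B(n,p)$ has a lower and an upper class of $n$ vertices each, and each edge from the lower class to the upper class is present independently with probability $p$.

A \emph{link} of a digraph is a path $u_0u_1\cdots u_6$ whose seven vertices have degree $2$ in the digraph, and in which $u_0,u_2,u_4,u_6$ are sources. Set
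\[
\rho=\frac{e^{-15}}{9!},\qquad \eps_0=\frac{\rho}{120}.
\]

\begin{lemma}\label{lem:moment}
Let $D$ be $D(n,p)$ or $B(n,p)$, where $np\le1+\eps$ and $0\le\eps\le\eps_0$. For $M\ge0$, the probability that some bicycle in $D$ contains no more than $M$ vertex-disjoint links of $D$ is
\[
O\!\left(\frac{1+M^3e^{\eps M/\eps_0}}{n}\right),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
We refine the usual first moment count of bicycles \cite[Chapter 5]{JLR}. A bicycle on $\ell$ vertices consists of a path $v_1\cdots v_\ell$ and two more edges $v_1v_i$ and $v_\ell v_j$. Fix $\ell,i,j$. There are at most $2n^\ell$ admissible sequences $v_1,\dots,v_\ell$. Choose one uniformly at random, and condition on the presence of the $\ell+1$ edges.

Cut the path into $\lfloor\ell/10\rfloor$ blocks of ten vertices and a remainder, and discard the blocks containing $v_i$ or $v_j$. In each remaining block choose a \emph{window} of nine consecutive vertices. In the bipartite model, choose it to start in the upper class. The seven middle vertices of a window form a link if its eight edges have the appropriate orientations and these seven vertices have no further edges. The orientations are automatic in $B(n,p)$. In $D(n,p)$ they occur with probability at least $1/9!$, independently for different windows and independently of the other edges.

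We test the windows one at a time. In a test we reveal the orientations in the window. We then examine, one by one, the pairs that contain one of its middle vertices and whose status is still unknown, and we stop as soon as an edge is found. If this edge meets an untested window, we discard that window. Thus no further edge is known at a window when its test starts. For large $n$, each test produces a link with conditional probability at least $(1-p)^{7n}/9!\ge\rho$.

Each test uses up at most two windows, so there are at least $\ell/20-2$ tests. The number $X$ of disjoint links found therefore satisfies
\[
\Pr(X\le M)\le2^M\,\mathbb{E}\,2^{-X}\le2^M(1-\rho/2)^{\ell/20-2}\le2^{M+1}e^{-3\eps_0\ell}.
\]
For $\ell>M/\eps_0$ this is at most $2e^{-2\eps_0\ell}$. Since $2n^\ell p^{\ell+1}\le4e^{\eps\ell}/n$, the probability in the statement is at most
\[
\frac4n\sum_{\ell\le M/\eps_0}\ell^2e^{\eps\ell}+\frac8n\sum_{\ell\ge1}\ell^2e^{-\eps_0\ell}.\qedhere
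\]
\end{proof}

\begin{proposition}\label{prop:upper}
Let $D$ be $D(n,p)$ or $B(n,p)$, with $np\le1+\eps_0$. Then a.a.s. $\dim(\P(D))\le4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moment} with $M=0$, a.a.s. every bicycle contains a link. Choose a maximal family of vertex-disjoint links, and let $D_0$ be obtained by deleting the five inner vertices of each. By maximality, every bicycle meets a chosen link. It then contains this link, because the vertices of a link have degree $2$ in $D$.

So $D_0$ contains no bicycle, and each of its components has at most one cycle. By Corollary~\ref{cor:disjoint}, $\dim(\P(D_0))\le3$. The ends of the chosen links are distinct sources of $D_0$, so Lemma~\ref{lem:paths} applies.
\end{proof}

\begin{proposition}\label{prop:lower}
If $(np-1)n^{1/3}\to\infty$ and $p$ is bounded away from $1$, then a.a.s. $\dim(\P(n,p))\ge4$.
\end{proposition}

\begin{proof}
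By passing to subsequences, it is enough to treat three cases.

Suppose that $np=1+\eps$ with $\eps\le\eps_0$. Let $K$ be the core of the largest component. If (F3) holds and $\dim(\P(n,p))\le3$, then Corollary~\ref{cor:caps} gives a bicycle with at most $M=O(1/\eps)$ caps of $K$. Every link inside $K$ contains a cap of $K$, so this bicycle has no more than $M$ disjoint links. By Lemma~\ref{lem:moment}, this has probability $O(1/(\eps^3n))=o(1)$.

For the other two cases, note that an interval of $[n]$ of size $n'$ induces a subposet distributed as $\P(n',p)$. If $np>1+\eps_0$ and $p\to0$, apply the first case with $n'=\lfloor(1+\eps_0)/p\rfloor$.

Finally, suppose that $p$ is bounded away from $0$ and $1$. Take $\lfloor n/8\rfloor$ disjoint intervals of size $8$. Independently and with probability bounded away from $0$, each induces a copy of the poset of the $1$- and $3$-element subsets of $[4]$. This poset has dimension $4$ \cite{DM}.
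\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is Proposition~\ref{prop:upper}. For the other parts, give the pairs of $[n]$ independent uniform weights in $[0,1]$, and let $G(n,p)$ consist of the pairs of weight at most $p$. Fix $\lambda$. By Proposition~\ref{prop:window} and Theorem~\ref{thm:folded}, a.a.s. the equivalence in (i) holds simultaneously for all $p\le p_\lambda$.

If moreover $G(n,p_\lambda)$ is nonplanar, then the two edges in (iii) coincide. So they coincide with probability at least $1-\varphi(\lambda)-o(1)$. Letting $\lambda\to\infty$ proves (iii), by (F2).

For (i), we may pass to a subsequence along which $(np-1)n^{1/3}$ is bounded above or tends to infinity. We have just treated the first case. In the second, a.a.s. the graph is nonplanar by (F2), and the dimension is at least $4$ by Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
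When $np$ tends to a positive constant, $G(n,p)$ has a.a.s. linearly many components isomorphic to any given tree \cite{JLR}. Their labellings are random, so a.a.s. every orientation of that tree occurs. Some oriented trees give posets of dimension $3$ \cite{TM}. Hence the dimension is a.a.s. at least $3$. The rest follows from Theorem~\ref{thm:main}, from (F2), and from the fact that $G(n,c/n)$ is a.a.s. planar for $c<1$.
\end{proof}

\begin{proposition}\label{prop:bip}
For fixed $c>1$, a.a.s. $\dim(\P(B(n,c/n)))\ge4$, with equality if $c\le1+\eps_0$.
\end{proposition}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound we may assume that $c\le1+\eps_0$, by restricting to fewer vertices in each class.

A.a.s. the graph has $O(n)$ edges and genus $\Omega(n)$ \cite{DEK}. The genus is additive over components, and the genus of a component is at most half its cycle rank. So the core of some component has cycle rank $k\ge2$ and $O(k)$ edges. If the dimension is at most $3$, Corollary~\ref{cor:caps} gives a bicycle with $O(1)$ disjoint links. By Lemma~\ref{lem:moment}, this has probability $o(1)$.
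\end{proof}

\section{Beyond the phase transition}

The dimension of $\P(n,c/n)$ becomes arbitrarily large as $c$ grows \cite{GK}. Our argument does not locate the next jump.

\begin{question}
What is the supremum of the $c$ for which a.a.s. $\dim(\P(n,c/n))=4$? Is there a sharp threshold for each value of the dimension?
\end{question}

Theorem~\ref{thm:folded} only allows branch vertices of degree $3$, whereas Schnyder's theorem has no restriction on the degrees.

\begin{question}
Suppose that a digraph has a plane drawing in which the outgoing edges are consecutive around every vertex. If each thread has sufficiently many turns, is the dimension of its transitive closure at most $3$?
\end{question}

\end{document}
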